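# Scaling Limit Theorems for Minimal Rearrangements in Random Constraint Satisfaction Problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a solution of a sparse random constraint satisfaction problem, we ask how many variables must be changed in order to change a given one. Montanari and Semerjian predicted that near the freezing threshold this number obeys the power laws of mode-coupling theory, with exponents defined by an equation in Gamma functions. We prove this prediction for random $k$-XORSAT and planted $k$-SAT with $k\ge3$, and for uniformly random $q$-colourings of random graphs with $q\geq 14$. We obtain the exact critical tail, both near-critical scaling limits, and the divergence of the moments. These results follow from a universality theorem for multitype recursions built from sums and minima. Its proof reduces the recursion to a scalar quadratic Volterra equation, for which we establish a maximum principle.

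*MSC 2020 subject classifications:* Primary 60F05, 60J80; secondary 05C80, 45G10, 82B44.

*Keywords and phrases:* freezing transition, minimal rearrangement, recursive distributional equation, scaling limit, Volterra equation.

## 1 Introduction

For a constraint satisfaction problem on $N$ variables with a solution $\sigma$, a *rearrangement* of the variable $v$ is a solution $\sigma'$ with $\sigma'_v\ne\sigma_v$. Its minimal size is
$$n_v:=\min\{d_H(\sigma,\sigma'):\ \sigma'\text{ is a solution and }\sigma'_v\neq\sigma_v\},$$
where $d_H$ is the Hamming distance and $\min\emptyset=\infty$.

In random $k$-XORSAT with $k\ge3$, the constraints are $\lceil\alpha N\rceil$ linear equations over $\mathbb F_2$, each involving $k$ uniformly chosen variables. Flipping $v$ violates every equation that contains it, and each of these is repaired through its cheapest other variable. As $N\to\infty$, the law of $n_v$ therefore converges to the solution of
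$$X\overset{\rm d}=1+\sum_{i=1}^{{\rm Po}(c)}\min\{X_{i1},\dots,X_{ir}\},\tag{1.1}$$
with $r=k-1$ and $c=k\alpha$. Here the $X_{ij}$ are independent copies of $X$, independent of the Poisson variable. The probability that $X=\infty$ jumps from zero to a value $\phi\in(0,1)$ at a *freezing threshold* $c_*$. We study the law of $X$ as $\delta:=c-c_*$ tends to zero.

### 1.1 Literature review

Montanari and Semerjian [12] studied minimal rearrangements as a geometric explanation of slow glassy dynamics. Semerjian [14] extended their analysis from XORSAT to colouring and satisfiability, and proposed that it describes freezing in general. To state the prediction, let $\lambda=(r-1)(1-\phi)/\phi$ and define $a\in(0,1/2)$, $b>0$ and $\nu$ by
$$\frac{\Gamma(1-a)^2}{\Gamma(1-2a)}=\frac{\Gamma(1+b)^2}{\Gamma(1+2b)}=\lambda,\qquad \nu:=\frac1{2a}+\frac1{2b}.\tag{1.2}$$
Just below the threshold, the tail of $X$ should approach a plateau at height $\phi$ and then leave it:
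$$\mathbf P(X>t)-\phi\approx\begin{cases}A\,t^{-a},&1\ll t\ll|\delta|^{-1/(2a)},\\ -B\,(|\delta|^{\nu}t)^{b},&|\delta|^{-1/(2a)}\ll t\ll|\delta|^{-\nu}.\end{cases}\tag{1.3}$$
The derivations in [12, 14] assume scaling forms in the different regimes and match them. They follow Götze's asymptotic analysis of the mode-coupling equations [7], which is the origin of (1.2) and of equation (1.4) below. To our knowledge, neither line of (1.3) has been proved, even at the level of exponents.

Rigorous work has mainly concerned the location of the threshold and the geometry on either side of it. We refer to [1, 8] for XORSAT, to [10] for colouring and to [11] for other Boolean problems. The closest near-critical result is due to Gao and Molloy [6]. For XORSAT at distance $N^{-\varepsilon}$ above the threshold, with $\varepsilon$ small, they show that the step size needed to move within a cluster lies between $N^{\varepsilon/20}$ and $N^{O(\varepsilon)}$.

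Recursive distributional equations are surveyed in [2]. Recursions mixing sums and minima on binary trees and hierarchical graphs are treated in [3, 9, 13]. Those papers concern growth with the depth, or stationary laws under multiplicative noise.

### 1.2 Our contributions and methodologies

We consider general recursions of sum–min type with finitely many types. Recording only whether each value is finite turns such a recursion into a finite-dimensional map. We assume that this map has a non-degenerate saddle-node bifurcation.

Our first main result gives the critical tail $A t^{-a}$, with a constant $A\in(0,\infty)$ and no slowly varying correction. The second shows that, on the scale $|\delta|^{-1/(2a)}$, the deviation from the plateau converges to the unique monotone solution of
$$g*g(t)-\lambda\int_0^tg(s)^2ds=\pm\gamma t,\qquad g(t)\sim At^{-a}\ \text{ as }t\downarrow0.\tag{1.4}$$
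The third shows that $|\delta|^\nu X$ converges in law as $\delta\uparrow0$. For (1.1) the moments converge as well. In random 3-XORSAT, for instance, the mean of the limiting law diverges with exponent $\nu=1.593\ldots$

The tail of $X$ is a step function, and monotonicity is its only regularity known in advance. Equation (1.4) is also singular at the origin. We deal with these difficulties in three steps.

- We show that the vector of tails is close to the Perron direction of the critical Jacobian. Keeping only the two largest relevant inputs, we then derive (1.4) with an error term that involves no derivatives.
- The difference of two monotone solutions satisfies a linear equation with a positive measure as kernel. The resulting maximum principle shows that a solution which is close to a power on one long interval remains close to it until the next scale is reached.
- We find such an interval by rescaling at points where the ratio to the power is extremal. The same argument handles both exponents $-a$ and $b$.

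Several of these ideas have precedents. Projection on the critical eigenvector appears formally in [7, 14]. Xu [15] carries out a rigorous reduction of this kind for nearly critical Hawkes processes, and constructs solutions of quadratic Volterra equations as limits of probabilistic ones, as we do for (1.4). Comparison arguments for sum–min recursions are used in [3, 13]. Rescaling at extremal points is familiar from the Drasin–Shea theorem [5, Chapter 5].

### 1.3 Conclusion

The exponents, and the first scaling function up to normalization, depend on the model only through $\lambda$. This number is the weighted mean number of pairs of inputs acting in parallel, divided by that of pairs acting in series.

In all applications $N\to\infty$ is taken before $\delta\to0$. The non-planted $k$-SAT ensemble, which is also discussed in [14], has a continuum of types and is not covered here.

***Organization of this paper.*** Section 2 states the results. Section 3 derives the scalar Volterra equation, and Section 4 studies its power-law asymptotics. The main theorems are proved in Section 5. Two appendices collect facts on matrices and convolutions.

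***Notation.*** Vectors and matrices are bold, $|\cdot|$ is the maximum norm, and inequalities between vectors hold entrywise. We write $h*\tilde h(t)=\int_0^th(s)\tilde h(t-s)ds$ and
$$\mathcal N[h](t):=h*h(t)-\lambda\int_0^th(s)^2ds.$$
The positive constant $C$ may differ between occurrences.

## 2 Preliminaries and main results

Let $\mathtt D=\{1,\dots,d\}$ be the set of types. A *rule* $\omega$ consists of a number $n\ge0$ of children, their types $m_1,\dots,m_n\in\mathtt D$, and a family $\mathcal S$ of subsets of $\{1,\dots,n\}$. For $x\in[0,\infty]^n$ put
$$\Psi_\omega(x):=\min_{S\in\mathcal S}\sum_{j\in S}x_j,\qquad \Psi^\vee_\omega(x):=\min_{S\in\mathcal S}\max_{j\in S}x_j ,$$
where empty sums and maxima are zero. For each type $i$ and each real $\delta$ near zero, let $\pi_{i,\delta}$ be a probability law on rules. We study
$$X_i\overset{\rm d}=1+\Psi_\omega\big(X^{(1)}_{m_1},\dots,X^{(n)}_{m_n}\big),\qquad\omega\sim\pi_{i,\delta},\quad i\in\mathtt D,\tag{2.1}$$
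where the inputs are independent copies given $\omega$. Rearrangements in any Boolean problem on a tree obey a recursion of this form. There $\mathcal S$ lists the sets of children that can be flipped together with the root without violating a constraint at the root.

Since $(1+\Psi_\omega(x))\wedge(t+1)$ depends only on the values $x_j\wedge t$, induction on $t$ shows that (2.1) has a unique solution in law on $\{1,2,\dots,\infty\}$. Write $\boldsymbol Q_\delta(t):=(\mathbf P(X_i>t))_{i\in\mathtt D}$.

Mark each child as *blocked* or *free*. The root is free if some $S\in\mathcal S$ contains only free children, and blocked otherwise. Given the marks of the other children, we say that

- a child is *pivotal* if the root is free exactly when this child is free;
- a pair is *in series* if the root is free exactly when both members are free;
- a pair is *in parallel* if the root is free exactly when at least one member is free.

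For $\boldsymbol y\in[0,1]^d$, draw $\omega\sim\pi_{i,\delta}$ and block child $j$ independently with probability $y_{m_j}$. Let $f_i(\delta,\boldsymbol y)$ be the probability that the root is blocked. The entry $K_{im}$ of the Jacobian $\boldsymbol K(\delta,\boldsymbol y)$ of $\boldsymbol f$ is the mean number of pivotal children of type $m$. Let $\boldsymbol S^+_{mm'}(\delta,\boldsymbol y)$ be the vector whose $i$-th entry is the mean number of pairs $j<j'$ of types $(m,m')$ in series. Define $\boldsymbol S^\wedge_{mm'}(\delta,\boldsymbol y)$ likewise for pairs in parallel.

**Lemma 2.1.** *We have $\boldsymbol Q_\delta(t)\ge\boldsymbol Q_\delta(t+1)\ge\boldsymbol f(\delta,\boldsymbol Q_\delta(t))$, and $\boldsymbol Q_\delta(t)$ decreases to the largest fixed point of $\boldsymbol f(\delta,\cdot)$.*

*Proof.* If the children with $x_j>t$ are blocked, then the root is blocked exactly when $\Psi^\vee_\omega(x)>t$. The inequalities follow from $\Psi_\omega\ge\Psi_\omega^\vee$. Since $\boldsymbol Q_\delta(0)=\mathbf 1$ and $\boldsymbol f$ is monotone, $\boldsymbol Q_\delta$ dominates every fixed point. Its limit is a fixed point because $\Psi_\omega$ and $\Psi^\vee_\omega$ are infinite together. ∎

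### 2.1 Scaling limits

**Assumption 2.2 (Regularity).** For all $i\in\mathtt D$ and all small $\delta$,
$$\sum_\omega n^5\pi_{i,\delta}(\omega)\le C,\qquad\sum_\omega(1+n^2)\,|\pi_{i,\delta}(\omega)-\pi_{i,0}(\omega)|\le C|\delta|.$$

**Assumption 2.3 (Criticality).** The largest fixed point $\boldsymbol\phi$ of $\boldsymbol f(0,\cdot)$ lies in $(0,1)^d$. The matrix $\boldsymbol K:=\boldsymbol K(0,\boldsymbol\phi)$ is irreducible and has spectral radius one.

Let $\boldsymbol\ell$ and $\boldsymbol e$ be positive left and right eigenvectors of $\boldsymbol K$ with $\boldsymbol\ell\cdot\boldsymbol e=1$. Omitting the argument $(0,\boldsymbol\phi)$, set
$$\kappa_+:=\sum_{m,m'}(\boldsymbol\ell\cdot\boldsymbol S^+_{mm'})\,e_me_{m'},\qquad\kappa_\wedge:=\sum_{m,m'}(\boldsymbol\ell\cdot\boldsymbol S^\wedge_{mm'})\,e_me_{m'}.$$

**Condition 2.4 (Non-degeneracy).** We have $0<\kappa_\wedge<\kappa_+$. The derivative $\partial_\delta\boldsymbol f(0,\boldsymbol\phi)$ exists, and $\gamma:=\boldsymbol\ell\cdot\partial_\delta\boldsymbol f(0,\boldsymbol\phi)/\kappa_+>0$.

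These three hypotheses are in force from now on. Put
$$\lambda:=\kappa_\wedge/\kappa_+\in(0,1).$$
The function $\Gamma(1+x)^2/\Gamma(1+2x)$ increases from $0$ to $1$ on $(-1/2,0]$ and decreases to $0$ on $[0,\infty)$. Hence (1.2) defines $a$, $b$ and $\nu$ uniquely.

**Theorem 2.5.** *There is a constant $A\in(0,\infty)$ such that*
$$\lim_{t\to\infty}t^{a}\big(\boldsymbol Q_0(t)-\boldsymbol\phi\big)=A\boldsymbol e.$$

The next theorem describes the passage through the plateau.

**Theorem 2.6.** *For each sign, (1.4) has a unique non-increasing right-continuous solution $g_\pm$ on $(0,\infty)$, and the following hold.*

1. *For every $t>0$, as $\delta\to0\pm$,*
$$|\delta|^{-1/2}\Big(\boldsymbol Q_\delta\big(|\delta|^{-1/(2a)}t\big)-\boldsymbol\phi\Big)\to g_\pm(t)\,\boldsymbol e.$$
2. *Both functions are continuous. As $t\to\infty$, we have $g_+(t)\to\sqrt{\gamma/(1-\lambda)}$, and $g_-(t)\sim-Bt^b$ for a constant $B\in(0,\infty)$.*

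The last theorem describes the large rearrangements below the threshold.

**Theorem 2.7.** *There is a unique family of laws on $[0,\infty]$ such that, for $i\in\mathtt D$ and $\omega\sim\pi_{i,0}$,*
$$Z_i\overset{\rm d}=\Psi_\omega\big(Z^{(1)}_{m_1},\dots,Z^{(n)}_{m_n}\big),\qquad\phi_i-\mathbf P(Z_i>t)\sim Be_it^b\quad\text{as }t\downarrow0.\tag{2.2}$$
*Moreover, $|\delta|^\nu X_i\to Z_i$ in law as $\delta\uparrow0$.*

**Remark 2.8.** With $t_*=(A^2/\gamma)^{1/(2a)}$, the function $\gamma^{-1/2}g_\pm(t_*\,\cdot)$ solves (1.4) with $A=\gamma=1$. It therefore depends only on $\lambda$, and $B$ is determined by $\lambda$, $\gamma$ and $A$.

### 2.2 Examples

For $r\ge2$, let $s_*$ be the positive root of $e^s-1=rs$, and set
$$\phi:=1-e^{-s_*},\qquad c_*:=\frac{s_*}{\phi^r}=\min_{s>0}\frac{s}{(1-e^{-s})^r}.$$

**Corollary 2.9.** *Theorems 2.5–2.7 hold for (1.1), with $d=1$, $\ell=e=1$, $\delta=c-c_*$ and*
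$$\lambda=\frac{(r-1)(1-\phi)}{\phi},\qquad\gamma=2\phi^r(1-\phi)^2.$$
*For every $\vartheta>0$ we have $0<\mathbf E[Z^\vartheta]<\infty$ and*
$$\mathbf E[X^\vartheta]\sim\mathbf E[Z^\vartheta]\,(c_*-c)^{-\vartheta\nu}\qquad\text{as }c\uparrow c_*.$$

In a *planted* model, one first draws $\sigma$ uniformly and then draws the constraints uniformly among those that $\sigma$ satisfies.

**Corollary 2.10.** *Let $X$ solve (1.1). For each fixed $t$, the fraction $N^{-1}\#\{v:n_v>t\}$ converges in probability to the following limit.*

1. *For $k$-XORSAT with $k\ge3$ and $\lceil\alpha N\rceil$ equations, with any consistent right-hand side and any solution, the limit is $\mathbf P(X>t)$, where $r=k-1$ and $c=k\alpha$.*
2. *For planted $k$-SAT with $k\ge3$ and $\lceil\alpha N\rceil$ clauses, the limit is $\mathbf P(X>t)$, where $r=k-1$ and $c=k\alpha/(2^k-1)$.*
3. *For planted $q$-colouring with $q\ge3$ and $\lceil\bar dN/2\rceil$ edges, the limit is $\mathbf P(X>t)^r$, where $r=q-1$ and $c=\bar d/r$.*
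4. *If $\bar d\le2r\log r$, the limit in (3) also holds for a uniformly random $q$-colouring of a uniformly random $q$-colourable graph with $\lceil\bar dN/2\rceil$ edges. For $q\ge14$ this range contains a neighbourhood of the critical degree $rc_*$.*

For 3-XORSAT, the threshold is $\alpha\approx0.8185$, and
$$\phi\approx0.7153,\quad\lambda\approx0.3980,\quad a\approx0.4221,\quad b\approx1.2218,\quad\nu\approx1.5938.$$

## 3 Reduction to a scalar Volterra equation

Throughout this section $\delta$ is small, and constants are uniform in $\delta$ and $t$. Write $\boldsymbol Q=\boldsymbol Q_\delta$ and
$$\boldsymbol u:=\boldsymbol Q-\boldsymbol\phi,\qquad g=g_\delta:=\boldsymbol\ell\cdot\boldsymbol u,\qquad w:=|g|+|\delta|^{1/2}.$$
The function $g$ is bounded and non-increasing. We denote the random inputs in (2.1) by $x_1,\dots,x_n$, and write $\mathbf P_i$ and $\mathbf E_i$ when the root has type $i$. By induction on $t$, we have $\boldsymbol Q_\delta(t)\to\boldsymbol Q_0(t)$ as $\delta\to0$.

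For a fixed rule, the probability that the root is blocked is affine in the blocking probability of each child. Its mixed derivative in two children is the probability that they are in parallel, minus the probability that they are in series. Assumption 2.2 therefore gives $\boldsymbol f(\delta,\boldsymbol\phi)=\boldsymbol\phi+O(|\delta|)$ and
$$\begin{aligned}\boldsymbol f(\delta,\boldsymbol\phi+\boldsymbol u)&=\boldsymbol f(\delta,\boldsymbol\phi)+\boldsymbol K\boldsymbol u+\sum_{m,m'}(\boldsymbol S^\wedge_{mm'}-\boldsymbol S^+_{mm'})u_mu_{m'}+O(|\boldsymbol u|^3+|\delta||\boldsymbol u|),\\ \boldsymbol K(\delta,\boldsymbol\phi+\boldsymbol u)&=\boldsymbol K+O(|\boldsymbol u|+|\delta|),\qquad \boldsymbol S^+_{mm'}(\delta,\boldsymbol\phi+\boldsymbol u)=\boldsymbol S^+_{mm'}+O(|\boldsymbol u|+|\delta|).\end{aligned}\tag{3.1}$$

**Lemma 3.1.** *For all $t$, we have $|\boldsymbol u(t)|\le Cw(t)$ and $|\boldsymbol u(t)-g(t)\boldsymbol e|\le Cw(t)^2$.*

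*Proof.* By Lemma 2.1 and (3.1), every entry of $\boldsymbol u-\boldsymbol K\boldsymbol u$ is at least $-C(|\boldsymbol u|^2+|\delta|)$. Proposition A.1 gives
$$|\boldsymbol u-g\boldsymbol e|\le C_1(|\boldsymbol u|^2+|\delta|).$$
It remains to prove that $|\boldsymbol u|\le Cw$. This follows from the last inequality when $|\boldsymbol u(t)|\le\varepsilon_0:=1/(2C_1)$.

For the other case, fix $\varepsilon>0$. Since $\boldsymbol Q_0(t)\to\boldsymbol\phi$, there is $t_0$ with $|\boldsymbol u(t_0)|\le\varepsilon$ for all small $\delta$. By monotonicity, at any $t$ the entries of $\boldsymbol u(t)$ are either all at least $-\varepsilon$ or all at most $\varepsilon$. Hence $|\boldsymbol u(t)|\le C_2(|g(t)|+\varepsilon)$, where $C_2$ depends only on $\boldsymbol\ell$. Taking $\varepsilon=\varepsilon_0/(2C_2)$ gives $|\boldsymbol u(t)|\le2C_2|g(t)|$ whenever $|\boldsymbol u(t)|>\varepsilon_0$. ∎

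The next lemma rules out a sudden fall from the plateau.

**Lemma 3.2.** *If $t\le s\le2t$, then $w(s)\le Cw(t)$.*

*Proof.* Put $\boldsymbol v=\boldsymbol Q(t)-\boldsymbol Q(2t)\ge\mathbf 0$ and $w=w(t)$. It suffices to show that $|\boldsymbol v|\le Cw$, and we may assume that $w$ is small.

Block the children with $x_j>t$. Let $V$ be the number of pivotal children with $x_j\in(t,2t]$. If $\Psi_\omega\le2t$, an optimal set contains at most one blocked child, so either the root is free or $V\ge1$. Using $\mathbf 1_{\{V\ge1\}}\le V-\mathbf 1_{\{V\ge2\}}$, we obtain
$$1-Q_i(2t)\le\mathbf P_i(\Psi_\omega\le2t)\le1-f_i(\delta,\boldsymbol Q(t))+\big(\boldsymbol K(\delta,\boldsymbol Q(t))\boldsymbol v\big)_i-\mathbf P_i(V\ge2).$$
By (3.1) and Lemma 3.1, $\boldsymbol Q(t)-\boldsymbol f(\delta,\boldsymbol Q(t))=O(w^2)$ and $\boldsymbol K(\delta,\boldsymbol Q(t))=\boldsymbol K+O(w)$. Thus
$$(\boldsymbol v-\boldsymbol K\boldsymbol v)_i+\mathbf P_i(V\ge2)\le Cw(w+|\boldsymbol v|).$$
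Applying Proposition A.1, and separately multiplying by $\boldsymbol\ell$, we get
$$|\boldsymbol v-(\boldsymbol\ell\cdot\boldsymbol v)\boldsymbol e|\le Cw,\qquad\mathbf P_i(V\ge2)\le Cw(w+|\boldsymbol v|).\tag{3.2}$$

Since $\kappa_\wedge>0$, some type $i$ has a rule of positive $\pi_{i,0}$-probability in which a pair $j,j'$ is in parallel for some marking of the other children. This rule and marking have probability bounded below, because $\delta$ and $\boldsymbol u(t)$ are small. If also $x_j,x_{j'}\in(t,2t]$, then both children are pivotal. Hence $\mathbf P_i(V\ge2)\ge v_{m_j}v_{m_{j'}}/C$.

If $|\boldsymbol v|$ exceeds a large multiple of $w$, the first bound in (3.2) shows that every entry of $\boldsymbol v$ is at least $|\boldsymbol v|/C$. The second then gives $|\boldsymbol v|^2\le Cw|\boldsymbol v|$. ∎

**Lemma 3.3.** *Let $J_{mm'}(t):=\int_0^tu_mu_{m'}\,ds-u_m*u_{m'}(t)$. Then*
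$$\big(\mathbf E_i[\Psi_\omega\wedge t]\big)_{i\in\mathtt D}=\int_0^t\boldsymbol f(\delta,\boldsymbol Q(s))ds+\sum_{m,m'}\boldsymbol S^+_{mm'}(\delta,\boldsymbol Q(t))J_{mm'}(t)+O\Big(\int_0^t|\boldsymbol u(s)-\boldsymbol u(t)|^3ds\Big).$$

*Proof.* The $i$-th entry of the first integral is $\mathbf E_i[\Psi^\vee_\omega\wedge t]$. We must therefore estimate $\Delta:=\Psi_\omega\wedge t-\Psi^\vee_\omega\wedge t$.

Block the children with $x_j>t$. Replacing their inputs by $\infty$ does not change $\Delta$. Let $z$ be the third largest free input, with $z=0$ if there are fewer than three. Let $\chi_{jj'}$ be the indicator that $j,j'$ are in series, and put
$$D_{jj'}:=(x_j+x_{j'})\wedge t-(x_j\vee x_{j'})\wedge t.$$
This quantity vanishes unless both children are free, and it is at most $x_j\wedge x_{j'}$. We claim that
$$\Big|\Delta-\sum_{j<j'}\chi_{jj'}D_{jj'}\Big|\le2n^2z.\tag{3.3}$$
With fewer than two free children, both terms vanish. Otherwise let $j,j'$ carry the two largest free inputs, and set the other free inputs to zero. This changes $\Delta$ by at most $nz$. The rule now reduces to one of
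$$0,\quad\infty,\quad x_j,\quad x_{j'},\quad x_j\wedge x_{j'},\quad x_j+x_{j'}.$$
Only in the last case does it differ from $\Psi^\vee_\omega$, so $\Delta$ has become $\chi_{jj'}D_{jj'}$. Every other pair contributes at most $z$ to the sum. This proves (3.3).

Given $\omega$, the indicator $\chi_{jj'}$ is independent of $(x_j,x_{j'})$. Since $D_{jj'}=x_j\wedge x_{j'}\wedge t-(x_j\wedge t+x_{j'}\wedge t-t)^+$, a pair of types $(m,m')$ has
$$\mathbf E[D_{jj'}]=\int_0^tQ_mQ_{m'}\,ds-Q_m*Q_{m'}(t)=J_{mm'}(t).$$
Finally, $\mathbf E[z\mid\omega]\le n^3\int_0^t|\boldsymbol Q(s)-\boldsymbol Q(t)|^3ds$. Take expectations in (3.3) and use the fifth moment of $n$. ∎

**Proposition 3.4.** *With $\gamma_\delta:=\boldsymbol\ell\cdot(\boldsymbol f(\delta,\boldsymbol\phi)-\boldsymbol\phi)/\kappa_+=\gamma\delta+o(\delta)$, we have*
$$\mathcal N[g_\delta](t)=\gamma_\delta t+O\Big(\int_0^tw(s)^3ds\Big).$$

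*Proof.* Let $W=\int_0^tw^3ds$. Lemma 3.2 gives $tw(t)^3\le CW$, and hence $w(t)\int_0^tw^2ds\le CW$. Hölder's inequality gives $w^2*w(t)\le W$. Also $1\wedge t\le CW$, because $g=\boldsymbol\ell\cdot(\mathbf 1-\boldsymbol\phi)>0$ on $[0,1)$.

By (2.1), $\int_0^tQ_i\,ds=\mathbf E_i[\Psi_\omega\wedge t]+O(1\wedge t)$. Insert Lemma 3.3 and (3.1), and multiply by $\boldsymbol\ell$. The terms linear in $\boldsymbol u$ cancel. In the quadratic terms, replace $\boldsymbol u$ by $g\boldsymbol e$ using Lemma 3.1. By the preceding bounds all errors are $O(W)$, so
$$0=\kappa_+\gamma_\delta t+(\kappa_\wedge-\kappa_+)\int_0^tg^2ds+\kappa_+\Big(\int_0^tg^2ds-g*g(t)\Big)+O(W).$$
Divide by $\kappa_+$. ∎

The next lemma ensures that this error is negligible at criticality.

**Lemma 3.5.** *We have $g_0\ge0$, $g_0(t)\to0$ as $t\to\infty$, and $\int_0^\infty g_0^2\,ds=\infty$.*

*Proof.* Let $\delta=0$. Then $u_m(s)=\mathbf P(s<X_m<\infty)$, which gives the first two claims. Suppose that the integral is finite. By monotonicity, $\varepsilon(s):=\sqrt s\,|\boldsymbol u(s)|$ is bounded and tends to zero.

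Block the children with infinite inputs, and let $\Pi$ be the set of free pivotal children. This set is empty if $\Psi_\omega=\infty$. Otherwise it is contained in every optimal set. Hence
$$\Psi_\omega\wedge t\ge t\mathbf 1_{\{\Psi_\omega=\infty\}}+\Big(\sum_{j\in\Pi}x_j\Big)\wedge t.$$
If the sum exceeds $t$, its largest term exceeds $t/n$. Therefore
$$\Big(\sum_{j\in\Pi}x_j\Big)\wedge t\ge\sum_{j\in\Pi}x_j\wedge t-\sum_{j\ne j'}(x_j\wedge t)\mathbf 1_{\{x_j<\infty,\ t/n<x_{j'}<\infty\}}.$$
Given $\omega$, the last sum has mean at most $n^2|\boldsymbol u(t/n)|\int_0^t|\boldsymbol u|\,ds\le Cn^{5/2}\varepsilon(t/n)$. Its expectation tends to zero by dominated convergence. Since $\int_0^{t+1}Q_i\,ds=1+\mathbf E_i[\Psi_\omega\wedge t]$, we obtain
$$\int_0^{t+1}\boldsymbol Q\,ds\ge\mathbf 1+t\boldsymbol\phi+\boldsymbol K\int_0^t\boldsymbol u\,ds-o(1).$$
Multiplying by $\boldsymbol\ell$ gives $\int_t^{t+1}g_0\,ds\ge\boldsymbol\ell\cdot(\mathbf 1-\boldsymbol\phi)-o(1)$. This contradicts $g_0\to0$. ∎

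## 4 Asymptotics of the Volterra equation

For $\zeta,\mu\ge0$, let $\mathcal C(\zeta,\mu)$ consist of the non-increasing right-continuous functions $h:(0,\infty)\to\mathbb R$ that are square integrable near zero and satisfy, for $0<t\le s\le2t$,
$$\mu|h(t)|\le C_0,\qquad|h(s)|\le C_0(|h(t)|+\zeta),\qquad|\mathcal N[h](t)|\le C_0\int_0^t(\zeta^2+\mu|h|^3).\tag{4.1}$$
By Lemma 3.2 and Proposition 3.4, we can fix $C_0\ge\gamma$ so that $g_\delta\in\mathcal C(|\delta|^{1/2},1)$ for all small $\delta$. A change of variables shows that
$$h\in\mathcal C(\zeta,\mu)\quad\Longrightarrow\quad h(\tau\,\cdot)/y\in\mathcal C(\zeta/y,\mu y)\qquad(\tau,y>0).\tag{4.2}$$

We treat the two exponents together, using the following notation.

| $\beta$ | $p(t)$ | $T=T(\zeta,\mu)$ |
|---|---|---|
| $-a$ | $t^{-a}$ | $\zeta^{-1/a}$ |
| $b$ | $-t^{b}$ | $\mu^{-1/b}$ |

Here $T=\infty$ when the relevant parameter is zero. In both cases $p$ is strictly decreasing, and the Beta integral together with (1.2) gives $\mathcal N[p]=0$. Put
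$$P(t):=\int_0^tp(s)ds,\qquad R_h(t):=\frac1{P(t)}\int_0^th(s)ds.$$

**Lemma 4.1.** *Given $\beta\in\{-a,b\}$, $L,M>0$ and $\varepsilon\in(0,L/8)$, there is $\Theta\ge4$ with the following property. Let $\zeta,\mu\in[0,1]$ and $h\in\mathcal C(\zeta,\mu)$. If $\int_0^1h^2\le M$ and $|R_h-L|\le\varepsilon$ on $[1,\Theta]$, then*
$$|R_h(t)-L|\le3\varepsilon\qquad\text{for }1\le t\le T/\Theta.$$

*Proof.* Constants in this proof do not depend on $\Theta$, $h$, $\zeta$ or $\mu$. Fix $\eta>0$ with $2\eta<\min\{a,b,1-2a\}$. Write $R=R_h$ and define
$$z(t):=1-t^{-\eta}+(\Theta t/T)^\eta.$$
This function is increasing, with values in $[0,2]$ for $1\le t\le T/\Theta$. It suffices to prove on this range that
$$R-\varepsilon z\le L+\varepsilon\qquad\text{and}\qquad R+\varepsilon z\ge L-\varepsilon.$$
Both inequalities hold on $[1,\Theta]$. Suppose that one fails, and let $t\in[\Theta,T/\Theta]$ be the infimum of the times of failure. By continuity both hold on $[1,t]$, and one is an equality at $t$. Thus $|R-L|\le3\varepsilon$ on $[1,t]$, the difference $R(s)-R(t)$ has constant sign there, and
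$$|R(s)-R(t)|\ge\varepsilon\big(z(t)-z(s)\big),\qquad1\le s\le t.\tag{4.3}$$

*Step 1: an upper bound for $|\mathcal N[h](t)|$.* For $1\le s\le t/2$, monotonicity gives
$$\frac1s\int_s^{2s}h\le h(s)\le\frac1s\int_0^sh.$$
Since $R$ is bounded on $[1,t]$, it follows that $|h(s)|\le Cs^\beta$. This bound extends to $[1,t]$ by (4.1), because $\zeta\le t^\beta$. Also $\mu\int_0^1|h|^3\le C_0M$. Hence
$$|\mathcal N[h](t)|\le C\Big(1+\zeta^2t+\mu\int_1^ts^{3\beta}ds\Big)\le Ct^{1+2\beta}\big(t^{-2\eta}+(t/T)^{2\eta}\big).\tag{4.4}$$
For $\beta=-a$ the last step uses $\zeta^2t^{2a}=(t/T)^{2a}$ and $\mu\le1$. For $\beta=b$ it uses $\mu t^b=(t/T)^b$ and $\zeta\le1$.

*Step 2: a lower bound.* Apply Proposition B.1 with $\tilde h=R(t)p$. It gives
$$\mathcal N[h](t)=-\int_{(0,t)}U\,dH,\qquad U(s)=\big(R(s)-R(t)\big)P(s),\qquad dH(s)\ge\lambda R(t)|p'(s)|\,ds.$$
On $(0,1]$ we have $|U(s)|\le\int_0^s|h-\tilde h|$. Tonelli's theorem and the pointwise bound from Step 1 yield
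$$\int_{(0,1]}|U|\,dH\le C\int_0^1|h-\tilde h|\big(|h|+|\tilde h|+1+t^\beta\big)ds\le C(1+t^\beta)\le Ct^{1+2\beta-2\eta}.\tag{4.5}$$
On $(1,t)$ the function $U$ has constant sign. Restricting to $(t/4,t/2)$ and using (4.3), we find
$$\Big|\int_{(1,t)}U\,dH\Big|\ge\frac\varepsilon C\,t^{1+2\beta}\big(t^{-\eta}+(\Theta t/T)^\eta\big).\tag{4.6}$$

Since $\Theta\le t\le T/\Theta$, we have
$$t^{-2\eta}+(t/T)^{2\eta}\le\Theta^{-\eta}\big(t^{-\eta}+(\Theta t/T)^\eta\big).$$
Thus (4.4)–(4.6) imply $\varepsilon\le C\Theta^{-\eta}$, which is false for large $\Theta$. ∎

We next show that an interval as required in Lemma 4.1 exists.

**Lemma 4.2.** *Assume one of the following.*

1. *$\beta=-a$, $g\in\mathcal C(0,1)$, $g$ decreases to $0$, and $\int_0^\infty g^2=\infty$.*
2. *$\beta=b$, $g\in\mathcal C(1,0)$, and $g$ decreases to $-\infty$.*

*Then $g(t)/p(t)$ converges to a limit in $(0,\infty)$ as $t\to\infty$.*

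*Proof.* Let $E(t)=\int_0^tg^2$. In both cases (4.1) gives $\mathcal N[g](t)=o(E(t))$. Define
$$h_\tau:=\frac{g(\tau\,\cdot)}{\sqrt{E(\tau)/\tau}},\qquad\text{so that}\quad\int_0^1h_\tau^2=1.$$
By (4.2), $h_\tau\in\mathcal C(\zeta_\tau,\mu_\tau)$ with $\zeta_\tau,\mu_\tau\to0$ as $\tau\to\infty$, and $T(\zeta_\tau,\mu_\tau)=\infty$.

*Step 1: compactness.* By the Cauchy–Schwarz inequality,
$$(\lambda-o(1))E(t)=g*g(t)\le2\sqrt{E(t/2)\big(E(t)-E(t/2)\big)}.$$
Hence $E(t/2)\le(1-\lambda^2/5)E(t)$ for large $t$. For each fixed $j$ and all large $\tau$, this gives
$$\int_0^{2^{-j}}h_\tau^2\le(1-\lambda^2/5)^j.$$
Moreover $h_\tau(s)\le s^{-1/2}$ on $(0,1]$, and $h_\tau(1)$ is bounded by the second inequality in (4.1). By Helly's theorem, every sequence $\tau_n\to\infty$ has a subsequence along which $h_{\tau_n}\to h$ in $L^2(0,1)$. The limit is non-increasing and satisfies
$$\int_0^1h^2=1,\qquad h/p\ge0,\qquad\mathcal N[h](1)=0.$$
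In particular $R_h(1)>0$.

*Step 2: a limit that is a power.* The function $R_g$ is continuous and positive on some interval $[t_0,\infty)$. Choose $\tau_n\to\infty$ as follows.

- If $\limsup R_g=\infty$, let $R_g(\tau_n)$ be the maximum of $R_g$ on $[t_0,\tau_n]$.
- If $\limsup R_g=0$, let $R_g(\tau_n)$ be the minimum on that interval.
- Otherwise, let $R_g(\tau_n)\to\limsup R_g$.

Pass to a subsequence with limit $h$. Since $R_{h_\tau}(s)/R_{h_\tau}(1)=R_g(s\tau)/R_g(\tau)$, the function $U(s)=(R_h(s)-R_h(1))P(s)$ has constant sign on $(0,1)$. Proposition B.1 with $\tilde h=R_h(1)p$ gives $\int U\,dH=0$. As $dH\ge\lambda R_h(1)|p'|\,ds$, we conclude that $U=0$. Therefore $h=Lp$ with $L=\sqrt{1+2\beta}$.

*Step 3: convergence.* Fix $\varepsilon<L/8$, and take $\Theta$ from Lemma 4.1 with $M=2$. The functions $\Theta^\beta h_{\tau_n}(\cdot/\Theta)$ converge to $Lp$ in $L^2(0,\Theta)$. For large $n$ they satisfy the hypotheses of that lemma with $T=\infty$. Their ratios $R$ are positive multiples of $R_g(\tau_n\cdot/\Theta)$, so
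$$0<\limsup_{t\to\infty}R_g(t)\le\frac{L+3\varepsilon}{L-3\varepsilon}\liminf_{t\to\infty}R_g(t)<\infty.$$
Let $\varepsilon\to0$ and apply Proposition B.3. ∎

## 5 Proofs of main results

***Proof of Theorem 2.5.*** Lemmas 3.5 and 4.2(1) give $g_0(t)\sim At^{-a}$ with $A\in(0,\infty)$. Lemma 3.1 gives the vector statement. ∎

***Proof of Theorem 2.6.*** *Uniqueness.* Let $g$ and $\tilde g$ solve (1.4) with the same sign, and let $\theta\in(0,1)$. The function $h=\tilde g(\theta\,\cdot)$ satisfies $\mathcal N[h]=\mathcal N[g]$. The function $U(s)=\int_0^s(h-g)$ is positive for small $s$. If it had a first positive zero $t$, Proposition B.1 would give $\int_{(0,t)}U\,dH=0$. This is impossible, because $U>0$ on $(0,t)$ and $dH\ge-\lambda\,dg\ne0$. Letting $\theta\uparrow1$ gives $\int_0^t\tilde g\ge\int_0^tg$ for all $t$. By symmetry, $g=\tilde g$.

*Existence and convergence.* Put $t_\delta=|\delta|^{-1/(2a)}$ and
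$$G_\delta:=|\delta|^{-1/2}g_\delta(t_\delta\,\cdot)\in\mathcal C(1,|\delta|^{1/2}).$$
Fix $\varepsilon<A/8$. Take $\Theta$ from Lemma 4.1 with $\beta=-a$, $L=A$ and $M=1+A^2/(1-2a)$. Consider
$$\tau^ag_\delta(\tau\,\cdot)\in\mathcal C(\tau^a|\delta|^{1/2},\tau^{-a}),\qquad\text{for which }T=t_\delta/\tau.$$
By Theorem 2.5 and the bounded convergence $g_\delta\to g_0$, this function satisfies the hypotheses of Lemma 4.1 for a fixed large $\tau$ and all small $\delta$. Hence
$$|R_{G_\delta}-A|\le3\varepsilon\qquad\text{on }[\tau/t_\delta,\,1/\Theta].\tag{5.1}$$

We first use (5.1) for one fixed $\varepsilon$. By monotonicity it gives $G_\delta(t)\le Ct^{-a}$ on that interval, and $G_\delta(1/(2\Theta))\ge-C$. The upper bound also holds for $t\le\tau/t_\delta$, since $g_\delta$ is bounded. Together with the second inequality in (4.1), this shows that $|G_\delta(t)|\le Ct^{-a}$ on every bounded interval, with $C$ depending on the interval.

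By Helly's theorem, every sequence $\delta\to0\pm$ has a subsequence along which $G_\delta$ converges to a non-increasing right-continuous function $g$. The convergence holds at continuity points and in $L^2(0,t)$ for all $t$. Proposition 3.4 reads
$$\mathcal N[G_\delta](t)=\frac{\gamma_\delta}{|\delta|}\,t+O\Big(\int_0^t|\delta|^{1/2}(|G_\delta|+1)^3ds\Big).$$
The error tends to zero by dominated convergence, because $|\delta|^{1/2}G_\delta$ is bounded and tends to zero pointwise. Thus $\mathcal N[g](t)=\pm\gamma t$.

Since $\varepsilon$ in (5.1) is arbitrary, $R_g(0+)=A$. Proposition B.3 shows that $g$ solves (1.4). By uniqueness the whole family converges. Claim (1) now follows from Lemma 3.1 and the continuity proved next.

*Claim (2).* Let $g=g_\pm$ and $\rho=-dg$. By Proposition B.2 and (1.4), for almost every $s$,
$$\rho\otimes\rho\{(x,x'):x\vee x'\le s<x+x'\}=(1-\lambda)g(s)^2\mp\gamma.\tag{5.2}$$
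If $\rho$ had an atom at $t>0$, the left side would be at least $\rho(\{t\})(g(s-t)-g(s))$ for $s>t$. This tends to infinity as $s\downarrow t$, while the right side stays bounded. So $g$ is continuous.

If $g$ has a finite limit at infinity, dividing (1.4) by $t$ gives $(1-\lambda)g(\infty)^2=\pm\gamma$. For $g_+$, identity (5.2), continuity and positivity near zero imply $g_+\ge\sqrt{\gamma/(1-\lambda)}$, which identifies the limit. For $g_-$ a finite limit is impossible, so $g_-\to-\infty$. Since $g_-\in\mathcal C(1,0)$, Lemma 4.2(2) gives $g_-(t)\sim-Bt^b$. ∎

***Proof of Theorem 2.7.*** *Limit points.* Now let $\beta=b$ and $\delta<0$. Fix $\varepsilon<B/8$, and take $\Theta$ from Lemma 4.1 with $L=B$ and $M=1+B^2/(1+2b)$. Consider
$$\tau^{-b}G_\delta(\tau\,\cdot)\in\mathcal C(\tau^{-b},\tau^b|\delta|^{1/2}),\qquad\text{for which }T=|\delta|^{-1/(2b)}/\tau.$$
We have shown that $G_\delta\to g_-$ in $L^2(0,t)$ for all $t$, and that $g_-(t)\sim-Bt^b$. Hence Lemma 4.1 applies for a fixed large $\tau$ and all small $|\delta|$. For $F_\delta:=g_\delta(|\delta|^{-\nu}\,\cdot)$ it gives
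$$|R_{F_\delta}-B|\le3\varepsilon\qquad\text{on }[\tau|\delta|^{1/(2b)},\,1/\Theta].\tag{5.3}$$

The set of probability laws on $[0,\infty]$ is compact. Let $(Z_i)$ be a limit point of $(|\delta|^\nu X_i)$, with tail vector $\boldsymbol\psi$. Each $\Psi_\omega$ is homogeneous and continuous on $[0,\infty]^n$, and $\pi_{i,\delta}\to\pi_{i,0}$ in total variation. Therefore $(Z_i)$ satisfies the recursion in (2.2).

By (5.3) and Proposition B.3, $\boldsymbol\ell\cdot(\boldsymbol\psi(t)-\boldsymbol\phi)\sim-Bt^b$ as $t\downarrow0$. Passing to the limit in Lemma 3.1 gives the asymptotics in (2.2). It remains to prove that (2.2) has at most one solution.

*Uniqueness.* Let $Z$ and $\tilde Z$ be two solutions. For $\theta\in(0,1)$, put $Y=\tilde Z/\theta$, which solves the same recursion. By (2.2), the functions
$$I_i(s):=\mathbf E[Y_i\wedge s]-\mathbf E[Z_i\wedge s]$$
are positive for small $s>0$. Suppose that $t>0$ is the first time at which one of them vanishes.

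As a function of the single input $x_j$, the rule has the form $(c_j+x_j)\wedge c_j'$. Here $c_j$ comes from the sets containing $j$, and $c_j'$ from the other sets. Thus $\Psi_\omega\wedge t$ equals $x_j\wedge s_j$ plus a term independent of $x_j$, where
$$s_j:=(c_j'\wedge t-c_j)^+\in[0,t].$$
Replacing the $Z$-inputs by independent $Y$-inputs one at a time gives
$$I_i(t)=\mathbf E_i\Big[\sum_{j=1}^nI_{m_j}(s_j)\Big].\tag{5.4}$$
In this formula $s_j$ is computed from $Y$-inputs before $j$ and $Z$-inputs after $j$. Every term is non-negative. Each input vanishes with positive probability, and lies in $(0,t)$ with positive probability.

Block the children with positive inputs. If $j$ is pivotal, then $c_j=0<c_j'$, so $s_j>0$. Suppose that $I_i(t)=0$ and $K_{im}>0$. Then (5.4) forces $I_m$ to vanish somewhere in $(0,t]$, and hence at $t$. By irreducibility, $I_i(t)=0$ for every $i$.

Since $\kappa_\wedge>0$, for some root type there is, with positive probability, a pair $j,j'$ in parallel with $x_{j'}\in(0,t)$. On this event $c_j=0<c_j'\le x_{j'}<t$. Then $s_j\in(0,t)$ and $I_{m_j}(s_j)>0$, which contradicts (5.4).

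Hence all $I_i$ are positive on $(0,\infty)$. Letting $\theta\uparrow1$ and exchanging $Z$ and $\tilde Z$ gives $\mathbf E[Z_i\wedge s]=\mathbf E[\tilde Z_i\wedge s]$ for all $s$. The laws therefore agree. ∎

***Proof of Corollary 2.9.*** The rule has ${\rm Po}(c)$ groups of $r$ children, and $\mathcal S$ consists of the sets with one child from each group. Assumption 2.2 clearly holds, and $f(\delta,y)=1-e^{-cy^r}$.

A point $y=1-e^{-s}>0$ is fixed exactly when $c=s/(1-e^{-s})^r$. This function of $s$ diverges at both ends, and $s_*$ is its only critical point. At $c=c_*$ the fixed points are thus $0$ and $\phi$, and
$$K=c_*r\phi^{r-1}(1-\phi)=1.$$

A pair is in parallel when its members lie in the same group, the rest of that group is blocked, and no other group is entirely blocked. It is in series when the same holds with its members in two different groups. Consequently
$$\kappa_\wedge=c_*\binom r2\phi^{r-2}(1-\phi)=\frac{r-1}{2\phi},\qquad\kappa_+=\frac12(c_*r\phi^{r-1})^2(1-\phi)=\frac1{2(1-\phi)}.$$
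Together with $\partial_\delta f(0,\phi)=\phi^r(1-\phi)$, this gives the stated $\lambda$ and $\gamma$. We have $s_*>1$, since $(e^s-1)/s$ is increasing and is smaller than $2$ at $s=1$. Hence $\lambda=(r-1)/(rs_*)<1$, and Theorems 2.5–2.7 apply.

The number $\mathbf P(Z=\infty)$ is a fixed point smaller than $\phi$, so it is zero. For $\vartheta\ge1$ and $M,t_1>0$, equation (1.1) and convexity give
$$\mathbf E[(X\wedge M)^\vartheta]\le C_\vartheta\Big(1+\int_0^M\vartheta t^{\vartheta-1}Q_\delta(t)^rdt\Big)\le C_\vartheta\Big(1+t_1^\vartheta+Q_\delta(t_1)\,\mathbf E[(X\wedge M)^\vartheta]\Big).$$
By Theorem 2.7, we can take $t_1$ to be a fixed multiple of $|\delta|^{-\nu}$ with $C_\vartheta Q_\delta(t_1)\le1/2$. Letting $M\to\infty$ shows that all moments of $|\delta|^\nu X$ are bounded. They therefore converge to those of $Z$, which are positive because $\mathbf P(Z>0)=\phi$. ∎

***Proof of Corollary 2.10.*** Call two variables adjacent if they share a constraint. The variables changed by a minimal rearrangement form a connected set, since the changes in any component not containing $v$ can be undone. Hence the event $\{n_v\le t\}$ depends only on a bounded neighbourhood of $v$ and on the values of $\sigma$ there.

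In cases (1)–(3), the usual exploration from one and from two random roots shows that the empirical law of these neighbourhoods converges in probability to that of the corresponding Poisson Galton–Watson tree. It suffices to identify the recursion on this tree.

For XORSAT, a variable has ${\rm Po}(k\alpha)$ child equations, and flipping it violates all of them. For planted SAT, flipping it violates exactly the child clauses in which it is the only true literal. Their number is ${\rm Po}(k\alpha/(2^k-1))$. In both cases, each violated constraint requires flipping one of its $k-1$ children, and one suffices. This is (1.1).

For planted colouring, a vertex has independent ${\rm Po}(\bar d/r)$ numbers of children of each of the $r$ other colours. Moving it to a given colour costs one plus the recolouring costs of the children with that colour. These $r$ costs are independent and identically distributed, and the recolouring cost of the vertex is their minimum. Each of them therefore solves (1.1), which proves (3).

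For (4) we use [4, Theorem 1.2]. It states that, for $q\ge3$ and $\bar d\le2(q-1)\log(q-1)$, any sequence of events with vanishing probability in the planted model has vanishing probability in the uniform model. This transfers the convergence in (3).

Finally, taking $s=1.55\log r$ in the definition of $c_*$ gives
$$c_*\le\frac{1.55\log r}{(1-r^{-1.55})^r}.$$
The denominator increases with $r$ and exceeds $0.78$ at $r=13$. Hence $c_*<2\log r$ for $r\ge13$. ∎

## Appendix A. A property of non-negative matrices

**Proposition A.1.** *Let $\boldsymbol K$, $\boldsymbol\ell$ and $\boldsymbol e$ be as in Section 2.1, and let $\varepsilon\ge0$. If the entries of $\boldsymbol y-\boldsymbol K\boldsymbol y$ are all at most $\varepsilon$, or all at least $-\varepsilon$, then $|\boldsymbol y-(\boldsymbol\ell\cdot\boldsymbol y)\boldsymbol e|\le C\varepsilon$.*

*Proof.* Since $\boldsymbol\ell$ is positive and $\boldsymbol\ell\cdot(\boldsymbol y-\boldsymbol K\boldsymbol y)=0$, either hypothesis gives $|\boldsymbol y-\boldsymbol K\boldsymbol y|\le C\varepsilon$. By the Perron–Frobenius theorem the eigenvalue one is simple. Thus $\mathbf{Id}-\boldsymbol K$ is invertible on the kernel of $\boldsymbol\ell$. ∎

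## Appendix B. Convolutions of monotone functions

**Proposition B.1.** *Let $h,\tilde h\in L^2(0,t)$ be non-increasing. Put $U(s)=\int_0^s(h-\tilde h)$, and assume that $U(t)=0$. Then*
$$H(s):=(h+\tilde h)(t-s)-\lambda(h+\tilde h)(s)$$
*is non-decreasing on $(0,t)$, its Stieltjes measure satisfies $dH\ge-\lambda\,d\tilde h$, and*
$$\mathcal N[h](t)-\mathcal N[\tilde h](t)=-\int_{(0,t)}U\,dH.$$

*Proof.* The first two claims follow from monotonicity. The left side of the identity equals $\int_0^t(h-\tilde h)H\,ds$. As $U(t)=0$, we may replace $H$ by $H-H(t/2+)$. Write this difference as an integral of $dH$, and apply Fubini's theorem on each half of $(0,t)$. The integrals converge absolutely because $h-\tilde h$ and $H$ are square integrable. ∎

**Proposition B.2.** *Let $g:(0,\infty)\to\mathbb R$ be non-increasing, right-continuous and square integrable near zero, and let $\rho=-dg$. Then*
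$$\int_0^tg^2ds-g*g(t)=\int_0^t\rho\otimes\rho\{(x,x'):x\vee x'\le s<x+x'\}\,ds.$$

*Proof.* The left side is unchanged when a constant is subtracted from $g$. Substituting $g(s)-g(t)=\rho((s,t])$, it becomes the $\rho\otimes\rho$-integral over $(0,t]^2$ of
$$x\wedge x'-(x+x'-t)^+=(x+x')\wedge t-x\vee x'.$$
The claim follows from Tonelli's theorem. ∎

The last fact is the monotone density theorem [5, Section 1.7].

**Proposition B.3.** *Let $h$ be monotone, $\beta>-1$ and $L\ne0$. If $\int_0^th\sim Lt^{1+\beta}/(1+\beta)$ as $t\to\infty$, or as $t\downarrow0$, then $h(t)\sim Lt^\beta$ in the same limit.*
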